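\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ee}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Critical growth and singularities for stable solutions\\
to semilinear gradient systems in dimensions $n\le 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable solutions to scalar semilinear elliptic equations are bounded up to dimension $9$,
whatever the nonlinearity. We show that this fails for gradient systems
$-\Delta u=DF(u)$ with $u\colon\Omega\subset\R^n\to\R^m$, and we find the growth exponent
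at which it breaks down. For $2\le n\le9$ we prove that
\begin{itemize}
\item stable solutions satisfy Trudinger's inequality, as if the domain were planar,
with constants independent of $F$ and $m$;
\item an interior a priori $L^\infty$ bound holds if $|DF(z)|\lesssim \exp(|z|^q)$ with $q<2$,
and fails for every $q>2$ when $m\ge3$.
\end{itemize}
For $n=2$ and $m\ge3$ we obtain an exact criterion: the condition $|DF(z)|\le G(|z|)$ yields
the a priori bound if and only if $\int^\infty s\,ds/\log G(s)=\infty$.
We also construct an unbounded stable weak solution of finite energy in dimension $3$.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 35J47, 35J61, 35B35, 35B45.\\
{\it Key words:} gradient system, stable solution, Trudinger inequality, singular solution.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $m\ge1$, and let $\Omega\subset\R^n$ be open. For a potential $F\in C^2(\R^m)$ we study
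maps $u\colon\Omega\to\R^m$ solving the gradient system
\begin{equation}\label{eq}
-\Delta u=DF(u)\quad\text{in }\Omega,
\end{equation}
that is, critical points of $\int_\Omega\big(\frac12|Du|^2-F(u)\big)\,dx$.
A solution $u\in C^2(\Omega;\R^m)$ is \emph{stable} if
\begin{equation}\label{stab}
Q(\xi):=\int_\Omega\big(|D\xi|^2-D^2F(u)\xi\cdot\xi\big)\,dx\ge0
\quad\forall\,\xi\in C_c^\infty(\Omega;\R^m).
\end{equation}
By density, \eqref{stab} then holds for Lipschitz $\xi$ with compact support.
A \emph{stable weak solution} is a map $u\in W^{1,2}(\Omega;\R^m)$ with
$DF(u),D^2F(u)\in L^1_\loc(\Omega)$ which satisfies \eqref{eq} in distributions, together with \eqref{stab}.
Unless we say ``weak'', solutions are of class $C^2$.
We write $B_r(y)$ for open balls, $B_r=B_r(0)$, and $u_E=\fint_Eu\,dx$ for averages.

For $m=1$ the regularity of stable solutions is well understood.
Crandall and Rabinowitz \cite{CR} treated exponential and power nonlinearities, and
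Brezis \cite{B} asked whether boundedness holds for general nonlinearities when $n\le9$.
After work of Nedev \cite{N} for $n\le3$, Cabr\'e \cite{C} for $n\le4$, and
Cabr\'e and Capella \cite{CC} in the radial case, the question was answered by
Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} for $F'\ge0$.
Recently Huang, Zhou and Zou \cite{HZZ} removed the sign condition.

\begin{thm}[\cite{CFRS,HZZ}]\label{scalar}
Let $m=1$, $2\le n\le9$ and $F\in C^2(\R)$. Every stable solution to \eqref{eq} in $B_1$ satisfies
\[
[u]_{C^{0,\alpha}(\overline{B_{1/2}})}\le C(n)\|Du\|_{L^2(B_1)},\qquad\alpha=\alpha(n)>0 .
\]
\end{thm}

For $n\ge10$ there are unbounded stable weak solutions \cite{JL}. The optimal substitutes for
Theorem \ref{scalar} are the BMO and Morrey estimates of Peng, Zhang and Zhou \cite{PZZ};
see also \cite{HZZ}.

Much less is known about the corresponding problem for systems.
Montenegro \cite{M} constructed extremal solutions to cooperative systems and left their regularity open.
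For potentials of the form $f(z_1)g(z_2)$ with suitable convex $f$ and $g$, Cowan and Fazly \cite{CF} proved
boundedness in convex domains when $n\le3$, and in balls when $n\le9$.
Fazly \cite{F} treated radial solutions of more general gradient systems and again found the threshold $9$.
Further results for $n=2,3$ are in \cite{CSM}.
These works rely on radial symmetry or on the structure of the coupling.
To our knowledge, the following questions have remained open.
\begin{itemize}
\item Are stable solutions to general gradient systems bounded a priori when $n\le9$?
\item If not, which potentials are allowed, and what estimate survives for all of them?
\end{itemize}

To state our answers, call $G\colon[0,\infty)\to[e,\infty)$ a \emph{growth function} if it is continuous and
nondecreasing, and consider the condition
\begin{equation}\label{growth}
|DF(z)|\le G(|z|)\quad\forall\,z\in\R^m .
\end{equation}
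We say that $G$ is \emph{admissible} for $(n,m)$ if for each $M\ge1$ there is $C=C(n,m,G,M)$ such that
\[
\|u\|_{W^{1,2}(B_1)}\le M\quad\Longrightarrow\quad\|u\|_{L^\infty(B_{1/4})}\le C
\]
for all $F\in C^2(\R^m)$ satisfying \eqref{growth} and all stable solutions $u$ to \eqref{eq} in $B_1\subset\R^n$.
By Theorem \ref{scalar}, every growth function is admissible when $m=1$ and $n\le9$.
Our main result is the following.

\begin{thm}\label{main}
Let $2\le n\le 9$ and let $G$ be a growth function.
\begin{enumerate}
\item[(i)] If $\log G(s)=o(s^2)$ as $s\to\infty$, then $G$ is admissible for every $m\ge1$.
\item[(ii)] If $m\ge3$ and
\begin{equation}\label{dini}
\int_0^\infty\frac{s\,ds}{\log G(s)}<\infty,
\end{equation}
then $G$ is not admissible.
\item[(iii)] If $n=2$ and \eqref{dini} fails, then $G$ is admissible for every $m\ge1$.
\end{enumerate}
In particular, for $m\ge3$ the growth $\exp(1+s^q)$ is admissible if $q<2$ and is not admissible if $q>2$.
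\end{thm}

Thus Theorem \ref{scalar} is false for systems of three equations, already in the plane.
From dimension $3$ on, there are also singular weak solutions.

\begin{thm}\label{sing}
Let $G$ be a growth function satisfying \eqref{dini}. There are a potential $F\in C^\infty(\R^4)$ satisfying
\eqref{growth} and a stable weak solution $u\in W^{1,2}(B_1;\R^4)$ to \eqref{eq} in $B_1\subset\R^3$,
smooth in $B_1\setminus\{0\}$, such that $|u(x)|\to\infty$ as $x\to0$.
\end{thm}

The exponent $2$ is explained by the next estimate, which takes the place of Theorem \ref{scalar}.
For $n=2$ it is Trudinger's inequality \cite{Tr} and holds for all maps in $W^{1,2}$.
Stability extends it up to dimension $9$.

\begin{thm}\label{trud}
Let $2\le n\le9$, $m\ge1$ and $F\in C^2(\R^m)$. Every nonconstant stable solution to \eqref{eq} in $B_1$ satisfies
\begin{equation}\label{TM}
\int_{B_{1/2}}\exp\left(c(n)\frac{|u-u_{B_1}|^2}{\|Du\|_{L^2(B_1)}^2}\right)dx\le C(n),
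\end{equation}
where $c(n)>0$. If $m\ge3$, the function $c(n)s^2$ in the exponent cannot be replaced by any nondecreasing
$\Phi(s)$ with $\Phi(s)/s^2\to\infty$.
\end{thm}

For completeness we record what the proof of Theorem \ref{main}(i) gives in the remaining dimensions.
Put $\gamma_n=\frac n2-2-\sqrt{n-1}$, which is positive for $n\ge11$.

\begin{thm}\label{high}
A growth function $G$ is admissible for every $m\ge1$ if $n=10$ and $\log G(s)=o(s)$,
or if $n\ge11$ and $G(s)=o(s^{1+2/\gamma_n})$.
\end{thm}

\begin{rem}
(i) No sign, convexity or cooperativity condition is imposed in the positive results.
For instance, Theorem \ref{main}(i) covers every polynomial potential. It also covers the Toda-type systems
$-\Delta v_i=\sum_ja_{ij}e^{v_j}$ with $A=(a_{ij})$ symmetric and positive definite, by taking $u=A^{-1/2}v$.

(ii) In Theorem \ref{high} one cannot replace $o$ by $O$, even for $m=1$. This is shown by the minimal
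solutions in $B_1$ for the nonlinearities $\lambda e^u$ and $\lambda(1+u)^{1+2/\gamma_n}$; see \cite{JL,BV}.

(iii) Two cases are not decided here. We do not know whether Theorem \ref{main}(ii) holds for $m=2$.
For $3\le n\le9$ we do not treat the growth functions between (i) and (ii) of Theorem \ref{main}, such as
$\exp(1+s^2)$. Also, the nonlinearities in our examples change sign, so the examples do not concern extremal
solutions of cooperative systems.
\end{rem}

\subsection{Outline of the proofs}

The upper bounds in general dimension come from an estimate for averages. Set
\[
\ell_n(r)=\sqrt{\log(1/r)}\ \text{ if }2\le n\le9,\qquad
\ell_{10}(r)=\log(1/r),\qquad
\ell_n(r)=r^{-\gamma_n}\ \text{ if }n\ge11 .
\]

\begin{lem}\label{avg}
Let $F\in C^2(\R^m)$ and let $u$ be a stable solution to \eqref{eq} in $B_1$. Then
\[
|u_{B_r(y)}-u_{B_1}|\le C(n)\,\ell_n(r)\,\|Du\|_{L^2(B_1)}\qquad\forall\,y\in B_{1/2},\ 0<r\le\tfrac14 .
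\]
\end{lem}

We prove it in Section \ref{s-avg}. The argument of \cite{CFRS} uses two test functions, built from $x\cdot Du$
and from $|Du|$. The second has no useful counterpart for general systems, but the first carries over.
We combine it with the truncated power weight used in \cite{PZZ}, and earlier in \cite{V} for radial solutions.
Section \ref{s-upper} deduces \eqref{TM}, Theorem \ref{main}(i) and Theorem \ref{high}.

Theorem \ref{main}(iii) allows growth beyond Trudinger's, for example $\exp(s^2\log s)$ at infinity.
It rests on the fact that a stable solution cannot travel far through a region of the target where the
nonlinearity is small, however large the nonlinearity is elsewhere.

\begin{prop}\label{neck}
There is $S=S(m)\ge3$ with the following property. Let $F\in C^2(\R^m)$ and let $u$ be a stable solution to
\eqref{eq} in a neighborhood of $\overline{B_1}\subset\R^2$. Suppose that
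\[
\int_{B_1}|Du|^2\,dx\le1,\qquad\fint_{\partial B_1}u=0,\qquad
|\Delta u|\le1\ \text{ in }B_1\cap\{|u|\le4S\}.
\]
Then $|u(0)|\le S$.
\end{prop}

This resembles the no-neck property of harmonic maps \cite{QT}, and as in that theory (see also \cite{LR})
we estimate the angular and radial derivatives separately. For harmonic maps the two are related by the
Pohozaev identity. Here that identity contains the uncontrolled term $F(u)$, and we use stability instead.
The proof is in Section \ref{s-neck}.

For the examples we choose the solution first and construct the potential around its image.
Tao \cite{Ta} used this device to produce blowup for defocusing wave systems.
In our setting the solution must also be stable, and this is achieved by conformality.

\begin{prop}\label{conf}
Let $u\colon\overline{B_2}\subset\R^2\to\R^3$ be a smooth conformal embedding.
Then there is $F\in C^\infty(\R^3)$ for which $u$ is a stable solution to \eqref{eq} in $B_1$.
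Moreover, whenever $DF(z)\ne0$ there is $x\in B_2$ with
\begin{equation}\label{size}
|z-u(x)|\le1\quad\text{and}\quad|DF(z)|\le1+3|\Delta u(x)| .
\end{equation}
\end{prop}

This is proved in Section \ref{s-conf}. The Dirichlet integral of a conformal embedding is twice the area of its
image, and area does not control diameter. Long thin tubes therefore give Theorem \ref{main}(ii).
For Theorem \ref{sing} we let the harmonic map $x/|x|$ drift slowly along a hypersurface asymptotic to
$\mathbb S^2\times\R$. Both constructions are in Section \ref{s-ex}.

We use two elementary facts throughout. If $u$ is a stable solution, so is $\lambda u(y+rx)+c$ for
$\lambda,r>0$ and $c\in\R^m$, with a transformed potential. Stability is also preserved by adding
dummy variables or zero components.

\section{Proof of Lemma \ref{avg}}\label{s-avg}

Write $u_i=\partial_iu$, $Z=\sum_ix_iu_i$ and $u_r=Z/|x|$. For a radial function $\eta$ put $\dot\eta=x\cdot D\eta$.
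The following is the vectorial form of \cite[Lemma 2.1]{CFRS}.

\begin{lem}\label{dil}
Let $u$ be a stable solution to \eqref{eq} in $B_R$. For every radial $\eta\in C^{0,1}_c(B_R)$,
\begin{equation}\label{key}
\int\big[(n-2)\eta^2+2\eta\dot\eta\big]|Du|^2\,dx\le\int\big[\dot\eta^2+4\eta\dot\eta\big]|u_r|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $DF(u)\in C^1$, we have $u\in W^{3,p}_\loc$ for all $p<\infty$. Differentiating \eqref{eq} gives
$\Delta Z+D^2F(u)Z=2\Delta u$. Hence
\[
0\le Q(\eta Z)=\int|Z|^2|D\eta|^2\,dx-2\int\eta^2Z\cdot\Delta u\,dx .
\]
The first integrand equals $\dot\eta^2|u_r|^2$. For the second we use the identity
\[
2Z\cdot\Delta u=\sum_i\partial_i\big(2Z\cdot u_i-x_i|Du|^2\big)+(n-2)|Du|^2 .
\]
Integrating by parts, with $D\eta=\dot\eta\,x/|x|^2$, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
Let $E=\|Du\|_{L^2(B_1)}$. By Poincar\'e's inequality, $|u_{B_{1/4}(y)}-u_{B_1}|\le C(n)E$.
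Since $\ell_n(r)\ge1$, it remains to compare $u_{B_r(y)}$ with $u_{B_{1/4}(y)}$.
We translate $y$ to the origin, so that $u$ is stable in $B_{1/2}$ and $\|Du\|_{L^2(B_{1/2})}\le E$.
From $\frac{d}{d\rho}u_{B_\rho}=\rho^{-1}Z_{B_\rho}$ we get
\begin{equation}\label{path}
|u_{B_r}-u_{B_{1/4}}|\le\int_r^{1/4}\Big(\fint_{B_\rho}|Z|^2\,dx\Big)^{1/2}\frac{d\rho}\rho .
\end{equation}

Fix a radial $\phi\in C_c^\infty(B_{1/2})$ with $\phi=1$ in $B_{1/4}$. For $a>0$ and $0<\rho\le\frac14$ take
$\eta=\max\{|x|,\rho\}^{-a/2}\phi$ in \eqref{key}. We have $\dot\eta=0$ in $B_\rho$ and
$\dot\eta=-\frac a2\eta$ in $B_{1/4}\setminus B_\rho$. Therefore
\begin{equation}\label{weight}
\frac{n-2}{\rho^{a}}\int_{B_\rho}|Du|^2\,dx
+\int_{B_{1/4}\setminus B_\rho}\Big[(n-2-a)|Du|^2+\frac{a(8-a)}4|u_r|^2\Big]\frac{dx}{|x|^{a}}\le C(n,a)E^2 .
\end{equation}

\medskip\noindent{\bf Case $2\le n\le9$.} We claim that
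\begin{equation}\label{radial}
\int_{B_{1/4}}|u_r|^2|x|^{2-n}\,dx\le C(n)E^2 .
\end{equation}
This is trivial for $n=2$. For $3\le n\le9$ it follows from \eqref{weight} with $a=n-2\in(0,8)$, on letting $\rho\to0$.
By Fubini's theorem and \eqref{radial},
\[
\int_0^{1/4}\fint_{B_\rho}|Z|^2\,dx\,\frac{d\rho}\rho\le C(n)\int_{B_{1/4}}|Z|^2|x|^{-n}\,dx\le C(n)E^2 .
\]
The Cauchy--Schwarz inequality now bounds \eqref{path} by $C(n)E\sqrt{\log(1/r)}$.

\medskip\noindent{\bf Case $n\ge10$.} As in \cite{PZZ}, take $a=2+2\sqrt{n-1}\ge8$. Since $|u_r|\le|Du|$,
the bracket in \eqref{weight} is at least $(n-2+a-\frac{a^2}4)|Du|^2=0$. Hence
\[
\fint_{B_\rho}|Z|^2\,dx\le C(n)\rho^{2+a-n}E^2=C(n)\rho^{-2\gamma_n}E^2 .
\]
Since $\gamma_{10}=0$ and $\gamma_n>0$ for $n\ge11$, the right side of \eqref{path} is at most $C(n)\ell_n(r)E$.
\end{proof}

\section{Proofs of \eqref{TM}, Theorem \ref{main}(i) and Theorem \ref{high}}\label{s-upper}

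\begin{proof}[Proof of \eqref{TM}]
We may assume $u_{B_1}=0$ and $\|Du\|_{L^2(B_1)}=1$. Let $C_0$ be the constant in Lemma \ref{avg}.
Given $\lambda\ge2C_0\sqrt{\log4}$, put $r=\exp(-\lambda^2/(4C_0^2))\le\frac14$.
Then $|u_{B_r(y)}|\le\lambda/2$ for all $y\in B_{1/2}$. On the other hand,
\[
\int_{B_{1/2}}|u(y)-u_{B_r(y)}|^2\,dy\le\fint_{B_r}\int_{B_{1/2}}|u(y)-u(y+x)|^2\,dy\,dx\le r^2 .
\]
By Chebyshev's inequality,
\[
|B_{1/2}\cap\{|u|>\lambda\}|\le4\lambda^{-2}\exp\big(-\lambda^2/(2C_0^2)\big).
\]
This gives \eqref{TM} with $c(n)=1/(4C_0^2)$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{main}(i) and Theorem \ref{high}]
Let $F$ satisfy \eqref{growth}, and let $u$ be a stable solution with $\|u\|_{W^{1,2}(B_1)}\le M$.
Let $y$ be a maximum point of $(\frac12-|x|)^n|u(x)|$ in $\overline{B_{1/2}}$, and put
$d=\frac12-|y|$, $N=|u(y)|$. Then $|u|\le4^nd^nN$ in $B_{1/4}$.
So it suffices to bound $N$ under the assumption $d^nN>1$.

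By the choice of $y$ we have $|u|\le2^nN$ in $B_{d/2}(y)$, and hence $|\Delta u|\le G(2^nN)$ there. Define
\[
r=r(N)=\frac12\min\Big\{N^{-1/n},\ \big(N/G(2^nN)\big)^{1/2}\Big\}\le\frac d2\le\frac14 .
\]
The mean value formula gives $|u(y)-u_{B_r(y)}|\le r^2\sup_{B_r(y)}|\Delta u|\le N/4$.
Together with Lemma \ref{avg}, this yields
\begin{equation}\label{absorb}
N\le C(n)M\,\ell_n(r(N)) .
\end{equation}
For $n\le10$ we use $\log(1/r)\le\log(2N)+\log G(2^nN)$. For $n\ge11$ we use
\[
r^{-\gamma_n}\le C(n)\Big[N^{\gamma_n/n}+\big(G(2^nN)/N\big)^{\gamma_n/2}\Big],\qquad\gamma_n<n .
\]
In each case the hypothesis on $G$ shows that $\ell_n(r(N))=o(N)$ as $N\to\infty$.
Thus \eqref{absorb} forces $N\le C(n,G,M)$.
\end{proof}

\section{Proofs of Proposition \ref{neck} and Theorem \ref{main}(iii)}\label{s-neck}

\begin{proof}[Proof of Proposition \ref{neck}]
Write $x=e^{-t+i\theta}$ with $t\ge0$, and let $\|\cdot\|$ be the norm of $L^2(0,2\pi)$ in $\theta$. Set
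\[
K(t)=\|u_t(t,\cdot)\|^2,\qquad P(t)=\|u_\theta(t,\cdot)\|^2,\qquad
\bar u(t)=\frac1{2\pi}\int_0^{2\pi}u(t,\theta)\,d\theta .
\]
Then $\int_0^\infty(K+P)\,dt\le1$, $|\bar u'|\le\sqrt K$, $\bar u(0)=0$, and $\bar u(t)\to u(0)$ as $t\to\infty$.
Let $S\ge3$, and suppose that the hypotheses hold but $|u(0)|>S$.
Let $T$ be the first time at which $|\bar u|=S$. Then
\begin{equation}\label{length}
S\le\int_0^T\sqrt K\,dt .
\end{equation}
We will bound the right side independently of $S$. Below, $C$ depends only on $m$.

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{step1}
\int_0^T\sqrt K\,dt\le2+\sqrt2\int_0^T\sqrt P\,dt .
\end{equation}
Let $\eta(t)$ be Lipschitz, with $\eta(0)=0$ and $\eta$ constant for large $t$, and extend it by zero outside $B_1$.
Since $n=2$ and $\dot\eta=-\eta'$, inequality \eqref{key} becomes
\[
2\int_0^\infty(K-P)\eta\eta'\,dt\le\int_0^\infty K(\eta')^2\,dt .
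\]
Put $J=\{t\in[0,T]:2P(t)\le K(t)\}$ and $\tau(t)=|J\cap[0,t]|$, and take $\eta=e^{\tau/2}-1$.
Then $\eta'=\frac12e^{\tau/2}\mathbf 1_J$ almost everywhere, and $2(K-P)\ge K$ on $J$. We obtain
\[
\int_JKe^\tau\,dt\le2\int_JKe^{\tau/2}\,dt\le2\Big(\int_JKe^\tau\,dt\Big)^{1/2},
\]
that is, $\int_JKe^\tau\,dt\le4$. As $\int_Je^{-\tau}\,dt\le1$, it follows that $\int_J\sqrt K\,dt\le2$.
On $[0,T]\setminus J$ we have $K\le2P$, so \eqref{step1} holds.

\medskip\noindent{\bf Step 2.} We show that every $w\in C^2(\overline{B_1};\R^m)$ satisfies
\begin{equation}\label{step2}
\int_0^\infty\|w_\theta(t,\cdot)\|\,dt\le\|Dw\|_{L^2(B_1)}+C\|\Delta w\|_{L^1(B_1)} .
\end{equation}
Write $w(x)=h(x)-\int_{B_1}\Gamma(x,y)\Delta w(y)\,dy$, where $\Gamma$ is the Green function of $B_1$ and
$h=\sum_{k\in\mathbb Z}c_ke^{-|k|t+ik\theta}$ is the harmonic extension of $w|_{\partial B_1}$. We have
\[
\int_0^\infty e^t\|h_\theta\|^2\,dt=2\pi\sum_{k\ne0}\frac{k^2|c_k|^2}{2|k|-1}
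\le2\pi\sum_k|k||c_k|^2=\int_{B_1}|Dh|^2\,dx\le\int_{B_1}|Dw|^2\,dx .
\]
Hence $\int_0^\infty\|h_\theta\|\,dt\le\|Dw\|_{L^2(B_1)}$. For $y=e^{-t'+i\theta'}$ and $t\neq t'$,
\[
2\pi\Gamma(x,y)=\min\{t,t'\}+\sum_{k\ge1}\frac{e^{-k|t-t'|}-e^{-k(t+t')}}k\cos k(\theta-\theta') .
\]
Thus $\|\partial_\theta\Gamma\|\le(e^{2|t-t'|}-1)^{-1/2}$, and the integral of this function over $t\in\R$ is an
absolute constant. Minkowski's integral inequality gives \eqref{step2}.

\medskip\noindent{\bf Step 3.} Fix $\phi\in C_c^\infty(\{z\in\R^m:|z|<4\})$ with $\phi(z)=1$ for $|z|\le2$.
Put $\Psi(z)=\phi(z/S)z$ and $w=\Psi(u)$. Then $|D\Psi|+|D^2\Psi|\le C$, and
\[
\Delta w=D\Psi(u)\Delta u+\sum_iD^2\Psi(u)[u_i,u_i] .
\]
Since $D\Psi(u)=0$ where $|u|>4S$, the hypothesis on $\Delta u$ gives $|\Delta w|\le C(1+|Du|^2)$ in $B_1$.
So the right side of \eqref{step2} is at most $C$.

Let $t\in[0,T]$. If $P(t)\le1$, then $|u(t,\theta)|\le|\bar u(t)|+\sqrt{2\pi P(t)}\le2S$ for all $\theta$.
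In this case $w=u$ on the whole circle, and $\sqrt{P(t)}=\|w_\theta(t,\cdot)\|$.
If $P(t)>1$, then $\sqrt{P(t)}\le P(t)$. Therefore
\[
\int_0^T\sqrt P\,dt\le\int_0^\infty\|w_\theta\|\,dt+\int_0^\infty P\,dt\le C .
\]
With \eqref{length} and \eqref{step1} this gives $S\le C$, a contradiction once $S$ is chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $F$ satisfy \eqref{growth}, and let $u$ be a stable solution with $\|u\|_{W^{1,2}(B_1)}\le M$.
Fix $y\in B_{1/4}$. For $t\ge1$ let $\bar u(t)$ be the mean of $u$ over $\partial B_{e^{-t}}(y)$. Then
\[
|\bar u(1)|\le C_1M,\qquad\int_1^\infty|\bar u'|^2\,dt\le M^2,
\]
where $C_1$ is an absolute constant given by the trace inequality.
Let $k_0$ be the least integer with $2^{k_0}>\max\{C_1,4S\}M$. Suppose that $|u(y)|\ge2^{N+1}$ for some integer $N>k_0$.
For $k_0\le k\le N$ let $t_k$ be the first time at which $|\bar u|=2^k$.

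The map $v(x)=M^{-1}\big(u(y+e^{-t_k}x)-\bar u(t_k)\big)$ is a stable solution near $\overline{B_1}$.
It satisfies the first two hypotheses of Proposition \ref{neck}, while $|v(0)|\ge2^k/M>S$.
So there is a point where $|v|\le4S$ and $|\Delta v|>1$. At the corresponding point we have
$|u|\le2^k+4SM\le2^{k+1}$, and hence $1<e^{-2t_k}G(2^{k+1})$. In particular $t_k\le\log G(2^{k+1})$.
By the Cauchy--Schwarz inequality,
\[
M^2\ge\sum_{k=k_0+1}^N\int_{t_{k-1}}^{t_k}|\bar u'|^2\,dt
\ge\sum_{k=k_0+1}^N\frac{4^{k-1}}{t_k-t_{k-1}}
\ge\sum_{k=k_0+1}^N\frac{4^{k-1}}{\log G(2^{k+1})}
\ge\frac1{24}\int_{2^{k_0+2}}^{2^{N+2}}\frac{s\,ds}{\log G(s)} .
\]
Since \eqref{dini} fails, $N$ is bounded in terms of $m$, $G$ and $M$.
\end{proof}

\section{Proof of Proposition \ref{conf}}\label{s-conf}

We first construct the potential, in a form that also serves for Theorem \ref{sing}.
Its second derivative in the normal direction can be prescribed freely, with no effect on the bound for its gradient.

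\begin{lem}\label{ext}
Let $U\subset\R^n$ be open and let $u\colon U\to\R^{n+1}$ be a smooth embedding with smooth unit normal $\nu$.
Suppose that $-\Delta u=h\nu$ for a scalar function $h$.
Let $\Lambda\in C^\infty(U)$, and let $A\subset U$ be such that $u(A)$ is closed in $\R^{n+1}$.
Then there is $F\in C^\infty(\R^{n+1})$ with
\[
F(u)=0,\qquad DF(u)=h\nu,\qquad D^2F(u)\nu\cdot\nu=-\Lambda\qquad\text{on }A .
\]
Moreover, whenever $DF(z)\ne0$ there is $x\in U$ satisfying \eqref{size}.
\end{lem}

\begin{proof}
By the tubular neighborhood theorem, there is an open set $\mathcal O$ with
$U\times\{0\}\subset\mathcal O\subset U\times(-1,1)$ on which $(x,\tau)\mapsto z=u(x)+\tau\nu(x)$ is a
diffeomorphism onto an open subset of $\R^{n+1}$. We use $(x,\tau)$ as coordinates there. Note that $|D_z\tau|=1$.

The sets $A_j=\{x\in A:j-1\le|u(x)|\le j\}$, $j\ge1$, are compact. Choose $\psi_j\in C_c^\infty(U;[0,1])$ equal to $1$
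near $A_j$ and supported in $\{|u|\ge j-2\}$, and put $\chi_j=\psi_j\prod_{i<j}(1-\psi_i)$.
Then $\sum_j\chi_j\le1$, with equality near $A$.
Fix $\zeta\in C_c^\infty((-1,1);[0,1])$ with $\zeta=1$ near $0$ and $|\zeta'|\le2$, and set
\[
F_j(z)=\chi_j(x)\,\zeta(\tau/\delta_j)\Big(h(x)\tau-\frac12\Lambda(x)\tau^2\Big).
\]
For small $\delta_j>0$ we have $\operatorname{supp}\chi_j\times[-\delta_j,\delta_j]\subset\mathcal O$.
Then $F_j$ extends by zero to a smooth function on $\R^{n+1}$, supported in $\{|z|\ge j-3\}$.
For fixed $j$, as $\delta_j\to0$ we have uniformly $|\partial_xF_j|=O(\delta_j)$ and
$|\partial_\tau F_j|\le3\chi_j|h|+O(\delta_j)$. So we can choose $\delta_j$ such that
\[
|DF_j(z)|\le3\chi_j(x)|h(x)|+2^{-j}.
\]
The sum $F=\sum_jF_j$ is locally finite and equals $h\tau-\frac12\Lambda\tau^2$ near each point of $u(A)$.
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conf}]
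Subscripts denote partial derivatives, and repeated indices are summed.
By assumption $u_i\cdot u_j=b\,\delta_{ij}$, where $b\ge b_0>0$ on $\overline{B_2}$. Differentiation gives
\begin{equation}\label{chris}
2u_{ij}\cdot u_k=b_i\delta_{jk}+b_j\delta_{ik}-b_k\delta_{ij} .
\end{equation}
Taking the trace in $i,j$ shows that $\Delta u$ is normal to the surface.
Apply Lemma \ref{ext} with $U=B_2$, $A=\overline{B_1}$ and $\Lambda=4|D^2u|^2/b_0$.
Then $u$ solves \eqref{eq} in $B_1$, and only stability remains to be checked.

Any $\xi\in C_c^\infty(B_1;\R^3)$ can be written as $\xi=X^ju_j+\psi\nu$, with $X\in C_c^\infty(B_1;\R^2)$ and
$\psi\in C_c^\infty(B_1)$. Let $L=\Delta+D^2F(u)$. Since $Lu_j=0$,
\[
L(X^ju_j)=(\Delta X^j)u_j+2X^j_iu_{ij} .
\]
Using \eqref{chris} and the identity $\partial_j(X^iX^j_i-X^jX^i_i)=-2\det DX$, we find
\begin{align*}
Q(X^ju_j)&=-\int\Big(bX^j\Delta X^j+b_iX^jX^j_i+b_j\big(X^iX^j_i-X^jX^i_i\big)\Big)\,dx\\
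&=\int b\,\big(|DX|^2-2\det DX\big)\,dx\ \ge\ b_0\int|DX|^2\,dx .
\end{align*}
The last step uses $|DX|^2\ge2\det DX$ and $\int\det DX\,dx=0$.
Also $Q(\psi\nu)\ge\int\Lambda\psi^2\,dx$, and the cross term in $Q(\xi)$ equals
\[
-2\int L(X^ju_j)\cdot\psi\nu\,dx=-4\int\psi\,X^j_i\,u_{ij}\cdot\nu\,dx .
\]
Altogether,
\[
Q(\xi)\ge\int\Big(b_0|DX|^2-4|D^2u||DX||\psi|+\frac4{b_0}|D^2u|^2\psi^2\Big)\,dx\ge0 .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{main}(ii) and Theorem \ref{sing}}\label{s-ex}

In this section $t=\log(1/|x|)$ and $\omega=x/|x|$. Both examples move to infinity with the speed $\sigma(t)$
given by the next lemma.

\begin{lem}\label{speed}
Let $G$ be a growth function satisfying \eqref{dini}. There is a positive decreasing function
$\sigma\in C^\infty([-1,\infty))\cap L^2(-1,\infty)$ with
\begin{equation}\label{der}
|\sigma^{(j)}(t)|\le(j+1)!\,(t+5)^{-j}\sigma(t)\quad\forall\,j\ge1,
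\end{equation}
such that $\mu(t):=\frac12\int_0^t\sigma$ tends to infinity and, for some $t_0\ge2$,
\begin{equation}\label{far}
\mu(t-1)\ge1\quad\text{and}\quad G\big(\mu(t-1)-1\big)\ge e^{4t}\qquad\forall\,t\ge t_0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dini}, $G$ is unbounded. Put $g(\tau)=\min\{s\ge0:G(s)\ge e^\tau\}$.
This function is nondecreasing and tends to infinity. By Fubini's theorem,
\[
\frac12\int_1^\infty\frac{g(\tau)^2}{\tau^2}\,d\tau=\int_0^\infty\frac{s\,ds}{\log G(s)}<\infty .
\]
Define
\[
\sigma(t)=52\int_1^\infty\frac{g(\tau)}{(\tau+t+4)^2}\,d\tau .
\]
Then $\sigma$ is smooth, positive and decreasing, and \eqref{der} follows by differentiating under the integral sign.
The integrand is at most $\frac{g(\tau)/\tau}{\tau+(t+1)}$, so $\sigma\in L^2(-1,\infty)$ by Hilbert's inequality.
For $t\ge1$, keeping only $\tau\ge4t+4$ in the integral, we get
\[
\mu(t)\ge\frac t2\,\sigma(t)\ge\frac{26\,t}{5t+8}\,g(4t+4)\ge2g(4t+4).
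\]
Thus $\mu(t)\to\infty$, and $\mu(t-1)-1\ge g(4t)$ for large $t$. This gives \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
It suffices to treat $n=2$ and $m=3$. Take $\sigma$ from Lemma \ref{speed} and put $\vartheta=\arcsin(-\sigma'/\sigma)$.
By \eqref{der}, $0\le\vartheta\le\pi/6$ and $\vartheta'$ is bounded.
Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.
For integers $k\ge1$ set
\[
\vartheta_k(t)=\vartheta(t)+\chi(t-k)\Big(\frac\pi2-\vartheta(t)\Big)\in\Big[0,\frac\pi2\Big],
\]
and define $\rho_k$ and $s_k$ on $[-1,\infty)$ by
\[
\rho_k'=-\rho_k\sin\vartheta_k,\quad\rho_k(0)=\sigma(0);\qquad
s_k'=\rho_k\cos\vartheta_k,\quad s_k(0)=0 .
\]
Then $0<\rho_k\le\sigma$, with equality for $t\le k$. The function $s_k$ is nondecreasing, and $s_k\ge\mu$ on $[0,k]$.
Consider the surface of revolution
\[
u^k(x)=\big(\rho_k(t)\,\omega,\ s_k(t)\big),\qquad0<|x|\le2 .
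\]
For $t\ge k+1$ we have $\vartheta_k=\pi/2$, so $u^k(x)=(c_kx,s_k(k+1))$ with $c_k>0$.
Hence $u^k$ extends smoothly to the origin. The vectors $\partial_tu^k$ and $\partial_\theta u^k$ are orthogonal and
have length $\rho_k$, so $u^k$ is a conformal immersion. It is injective because $s_k-\rho_k$ is strictly increasing.
By Proposition \ref{conf}, $u^k$ is a stable solution in $B_1$ for some potential $F_k\in C^\infty(\R^3)$.

In what follows $C\ge1$ does not depend on $k$. In $B_1$ we have $|u^k|\le C(1+t)$, and
\begin{equation}\label{blow}
\int_{B_1}|Du^k|^2\,dx=4\pi\int_0^\infty\rho_k^2\,dt\le C,\qquad|u^k(0)|\ge\mu(k)\to\infty .
\end{equation}

Next we estimate $DF_k$. A direct computation gives
\[
-\Delta u^k=e^{2t}\rho_k\,(\cos\vartheta_k+\vartheta_k')\,(\omega\cos\vartheta_k,\ \sin\vartheta_k).
\]
So $|\Delta u^k|\le Ce^{2t}$, and $\Delta u^k=0$ for $t\ge k+1$.
Let $DF_k(z)\neq0$, and let $x$ be as in \eqref{size}.
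If $t\le t_0$ or $k+1\le t\le\infty$, then $|DF_k(z)|\le C$.
If $t_0<t<k+1$, then
\[
|z|\ge s_k(t)-1\ge s_k(t-1)-1\ge\mu(t-1)-1,
\]
and \eqref{far} gives $|DF_k(z)|\le Ce^{2t}\le CG(|z|)$.
Thus $|DF_k(z)|\le CG(|z|)$ for all $z\in\R^3$.

Finally, fix $\varepsilon\in(0,1]$ with $\varepsilon^2C\le1$. The maps $u^k(\varepsilon x)$ are stable solutions in $B_1$
for the potentials $\varepsilon^2F_k$, which satisfy \eqref{growth}. By \eqref{blow} they are bounded in $W^{1,2}(B_1)$
and unbounded at the origin. So $G$ is not admissible.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{trud}]
Construct $u^k$ as above, with $\sigma$ replaced by the constant $k^{-1/2}$, so that $\vartheta=0$.
Add dummy variables and zero components as needed.
Then $\rho_k\le k^{-1/2}\min\{1,e^{k+1-t}\}$, and hence $\|Du^k\|_{L^2(B_1)}+|(u^k)_{B_1}|\le C(n)$.
Moreover $s_k(k)=\sqrt k$, so $|u^k|\ge\sqrt k$ on a subset of $B_{1/2}$ of measure at least $c\,e^{-2k}$.
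For large $k$ it follows that
\[
\int_{B_{1/2}}\exp\Phi\left(\frac{|u^k-(u^k)_{B_1}|}{\|Du^k\|_{L^2(B_1)}}\right)dx
\ge c\exp\big(\Phi(c\sqrt k)-2k\big),
\]
with $c=c(n)>0$. The right side tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Now $n=3$ and $\omega\in\mathbb S^2$. Take $\sigma$ from Lemma \ref{speed} and note that $\sigma(t)\to0$.
All symbols $o$ and $O$ refer to $t\to\infty$. For large $t$ define
\[
\rho=\Big(1+\frac{\sigma^2}2+\int_t^\infty\sigma^2\Big)^{1/2},\qquad
\vartheta=\arcsin\frac{\sigma-\sigma'}{2\rho}.
\]
Then $\rho'=-\sigma\sin\vartheta$, and \eqref{der} gives
\begin{equation}\label{asym}
\rho=1+o(1),\qquad\vartheta=O(\sigma),\qquad\vartheta'=O(\sigma/t+\sigma^3)=o(\sigma),\qquad\vartheta''=O(1).
\end{equation}
Fix $t_1\ge t_0$ such that $0<\vartheta<\pi/6$ for $t\ge t_1$, and put
\[
s(t)=\mu(t_1)+\int_{t_1}^t\sigma\cos\vartheta\ \ge\ \mu(t),\qquad
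u(x)=\big(\rho(t)\,\omega,\ s(t)\big).
\]
Since $s'>0$, the map $u$ embeds $U=\{0<|x|<e^{-t_1}\}$ into $\R^4$. Also $|u|\to\infty$ at the origin.

\medskip\noindent{\bf Step 1: the equation.} Let
$\ee=(-\omega\sin\vartheta,\cos\vartheta)$ and $\nu=(\omega\cos\vartheta,\sin\vartheta)$.
Then $\nu$ is a unit normal, and
\[
\partial_tu=\sigma\ee,\qquad\partial_t\ee=-\vartheta'\nu,\qquad\partial_t\nu=\vartheta'\ee,\qquad
(\omega,0)=\nu\cos\vartheta-\ee\sin\vartheta .
\]
Since $|x|^2\Delta=\partial_t^2-\partial_t+\Delta_{\mathbb S^2}$, we get
\[
|x|^2\Delta u=(\sigma'-\sigma+2\rho\sin\vartheta)\,\ee-H\nu=-H\nu,\qquad H:=2\rho\cos\vartheta+\sigma\vartheta' .
\]
By \eqref{asym}, $H=2+o(1)$ and $H'=O(1)$.
Apply Lemma \ref{ext} with $h=e^{2t}H$, $\Lambda=e^{2t}\sigma^{-4}$ and $A=\{0<|x|\le e^{-t_1-1}\}$.
Here $u(A)$ is closed because $s\to\infty$. We obtain $F\in C^\infty(\R^4)$ with
\begin{equation}\label{DF}
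-\Delta u=DF(u)=e^{2t}H\nu\quad\text{on }A .
\end{equation}
If $z$ and $x$ are related by \eqref{size}, then $|z|\ge\mu(t)-1$. Hence \eqref{far} gives $|DF(z)|\le CG(|z|)$ on $\R^4$.

\medskip\noindent{\bf Step 2: stability.} Let $\mathcal M=|x|^2D^2F(u)$.
Differentiate \eqref{DF} in $\omega$ and in $t$. For every $X\in\R^3$ orthogonal to $\omega$ this gives the first two
of the identities
\[
\mathcal M(X,0)=\frac{H\cos\vartheta}\rho\,(X,0),\qquad
\mathcal M\ee=\frac{H\vartheta'}\sigma\,\ee+\frac{2H+H'}\sigma\,\nu,\qquad
\mathcal M\nu\cdot\nu=-\sigma^{-4}.
\]
The third is our choice of $\Lambda$. Together they determine the symmetric matrix $\mathcal M$.
Write $\xi\in\R^4$ as $\xi=(X,0)+\alpha\ee+\beta\nu$ with $X\perp\omega$.
By \eqref{asym} and the bound $C\sigma^{-1}|\alpha\beta|\le\sigma\alpha^2+C^2\sigma^{-3}\beta^2$, for large $t$ we have
\begin{align*}
\mathcal M\xi\cdot\xi
&\le(2+o(1))|X|^2+o(1)\alpha^2+C\sigma^{-1}|\alpha\beta|-\sigma^{-4}\beta^2\\
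&\le2|X|^2-128\beta^2+o(1)|\xi|^2 .
\end{align*}
The number $\psi=\xi\cdot(\omega,0)=\beta\cos\vartheta-\alpha\sin\vartheta$ satisfies $\psi^2\le2\beta^2+o(1)\alpha^2$.
So there is $r_0\in(0,e^{-t_1-1})$ such that
\[
|x|^2D^2F(u)\xi\cdot\xi\le2|X|^2-64\psi^2+\tfrac18|\xi|^2\qquad\text{for }0<|x|<r_0,\ \xi\in\R^4 .
\]
By \eqref{der}, $\sigma\ge c\,(t+5)^{-2}$, and thus $|D^2F(u)|\le C|x|^{-2}t^8\in L^1(B_{r_0})$.
Inequality \eqref{hardy} in the appendix now gives $Q(\xi)\ge0$ for all $\xi\in C_c^\infty(B_{r_0};\R^4)$.

\medskip\noindent{\bf Step 3: conclusion.} In $B_{r_0}$ we have $|u|\le Ct$, $|Du|\le C|x|^{-1}$ and $|DF(u)|\le C|x|^{-2}$.
Hence $u\in W^{1,2}(B_{r_0})$ and $DF(u)\in L^1(B_{r_0})$.
Since $\int_{\partial B_r}|Du|\to0$ as $r\to0$, the system holds in distributions across the origin.
For small $\varepsilon>0$, the map $u(\varepsilon x)$ and the potential $\varepsilon^2F$ have all the required properties.
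\end{proof}

\section*{Appendix \ A Hardy inequality for vector fields in $\R^3$}

The inequality below is a form of the strict stability of the harmonic map $x/|x|$ (compare \cite{BCL}),
extended to variations that need not be tangent to the sphere.
Let $\xi\in C_c^\infty(\R^3;\R^4)$ and write $\xi=(X+\psi\omega,\xi^4)$, where $\omega=x/|x|$ and $X\perp\omega$. Then
\begin{equation}\label{hardy}
\int_{\R^3}\Big(2|X|^2-64\psi^2+\frac18|\xi|^2\Big)\frac{dx}{|x|^2}\le\int_{\R^3}|D\xi|^2\,dx .\tag{A.1}
\end{equation}

To prove it, fix $|x|$ and regard $X$ as a tangent field on $\mathbb S^2$, with covariant derivative $\nabla$.
The derivative of $X+\psi\omega$ along the sphere has tangential part $\nabla X+\psi I$ and normal part $\nabla\psi-X$.
After an integration by parts,
\[
\int_{\mathbb S^2}|D_\omega\xi|^2\ge\int_{\mathbb S^2}\Big(|\nabla X|^2+|X|^2+4\psi\dv X+2\psi^2+|\nabla\psi|^2\Big).
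\]
Since $|\dv X|\le\sqrt2|\nabla X|$, we have $4|\psi\dv X|\le\frac18|\nabla X|^2+64\psi^2$.
Commuting covariant derivatives on $\mathbb S^2$ gives
\[
\int_{\mathbb S^2}|X|^2=\int_{\mathbb S^2}\Big((\dv X)^2-\operatorname{tr}\big((\nabla X)^2\big)\Big)
=2\int_{\mathbb S^2}\det\nabla X\le\int_{\mathbb S^2}|\nabla X|^2 .
\]
Therefore
\[
\int_{\mathbb S^2}|D_\omega\xi|^2\ge\int_{\mathbb S^2}\Big(\frac{15}8|X|^2-64\psi^2\Big).
\]
Integrate this in $|x|$ and add the classical Hardy inequality
$\int|\partial_r\xi|^2\,dx\ge\frac14\int|\xi|^2|x|^{-2}\,dx$. Since $|X|\le|\xi|$, we obtain \eqref{hardy}.

\end{document}
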